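\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\id}{\operatorname{id}}

\title[Dimensions of escaping sets]{Hausdorff dimensions of escaping sets \\
 without quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
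 Rempe and Stallard proved that affinely equivalent transcendental entire
 functions with bounded singular sets have escaping sets of equal Hausdorff
 dimension. We give a short proof in which Koebe's theorems and an induction
 take the place of holomorphic motions and quasiconformal maps.

 We also prove directly their result that an escaping set can have
 dimension one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C: f^n(z)\to\infty\}. \]
Its Hausdorff dimension $\dim I(f)$ always lies between one and two; see
\cite[Section 9]{survey} for this and for an account of the literature. Much of
that literature concerns the \emph{Eremenko--Lyubich class} $\B$ of
transcendental entire functions whose critical and finite asymptotic values
form a bounded set. For $f\in\B$, the Julia set $J(f)$ contains $I(f)$
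\cite[Theorem 1]{EL}, and Stallard \cite{stallard2} showed that $\dim J(f)>1$.
Rempe and Stallard \cite[Theorem 1.1]{RS} found that this strict inequality can
fail for the escaping set.

\begin{thm}[An escaping set of dimension one]\label{thm:one}
 The function $F_0$ defined below belongs to $\B$, and $\dim I(F_0)=1$.
\end{thm}

Here $F_0$ is the entire continuation of
\begin{equation}\label{eq:F0}
 F_0(z):=\frac{1}{2\pi i}\int_{\partial G}\frac{\exp(e^t)}{t-z}\,dt
 \qquad (z\notin\overline{G}),
\end{equation}
where $G:=\{\re z>0,\ |\im z|<\pi\}$ and $\partial G$ is oriented clockwise.
Stallard \cite{stallard1} had shown that $\dim J(F_0+\kappa)\to1$ as
$\kappa\to-\infty$. In \cite{RS}, Theorem~\ref{thm:one} is obtained by combining
this with a general invariance principle \cite[Theorem 1.3]{RS}, which is our
main subject. Functions $f$ and $g$ are called \emph{affinely equivalent} if
$\psi\circ f=g\circ\phi$ for some nonconstant affine maps $\phi$ and $\psi$.

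\begin{thm}[Invariance under affine equivalence]\label{thm:main}
 Affinely equivalent functions $f,g\in\B$ satisfy $\dim I(f)=\dim I(g)$.
\end{thm}

The proof in \cite{RS}, the only one we know of, joins $f$ to $g$ by an
analytic family. Rempe's rigidity theory \cite{rigidity} provides a holomorphic
motion of the points whose orbits stay near infinity. The theorem of Bers and
Royden \cite{BR} extends this motion to quasiconformal maps of small
dilatation, and the theorem of Gehring and V\"ais\"al\"a \cite{GV} bounds their
effect on dimension.

Our proof uses none of these results. It suffices to treat $g=af+b$ with $a$
close to $1$. We then pull back the identity $n$ times, obtaining maps
$\theta_n$ that converge to a conjugacy near infinity. The point is that each
pull-back shrinks distances by a factor of at most $4$, while the convergence
has rate $\eps^n$ with $\eps$ as small as we wish. So the inverse of the
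conjugacy is H\"older continuous with exponent close to one, and this is
enough to compare dimensions.

We prove Theorem~\ref{thm:one} separately, by a covering argument that needs
neither Theorem~\ref{thm:main} nor Stallard's theorem. Together, the two
theorems give the following statement from \cite[Corollary 1.4]{RS}.

\begin{cor}[A family of examples]
 If $g$ is affinely equivalent to $F_0$, then $\dim I(g)=1$.\qed
\end{cor}

\begin{remarks}\mbox{}
\begin{enumerate}
 \item Constructing a conjugacy by pull-back is standard for expanding maps.
  For the class $\B$ it is done, in logarithmic coordinates, in
  \cite[Section 3]{rigidity}. The idea of comparing dimensions through
  conjugacies with H\"older exponent close to one appears in work of Palis and
  Viana on horseshoes \cite{PV}. Our contribution is the direct estimate
  \eqref{eq:lip}, which holds however large $f'$ is and whatever the shape of
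  the tracts of $f$. Unlike \cite{RS}, we do not show that the conjugacy is
  quasiconformal.
 \item The covering argument for Theorem~\ref{thm:one} is of a familiar kind.
  Fu and Su \cite{FS} use a related covering principle to obtain escaping sets
  of every dimension in $[1,2]$ for functions with finitely many singular
  values. For other functions in $\B$ that are large only in a thin strip, see
  Bergweiler and Peter \cite{BP}.
\end{enumerate}
\end{remarks}

\subsection*{Structure of the article}
The conjugacy is constructed in Section~\ref{sec:conj}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.
Section~\ref{sec:one} contains the proof of Theorem~\ref{thm:one}. In
Section~\ref{sec:edim} we note that the same arguments apply to the eventual
dimension introduced in \cite{RS}.

\section{Conjugacies near infinity}\label{sec:conj}

We write $D(z,r)$ for an open disc, $\HH_s:=\{\re z>s\}$, and
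\[ X_R(f):=\{z\in\C:|f^n(z)|\geq R\text{ for all }n\geq0\}. \]
We use two classical theorems of Koebe. If $\Phi$ is univalent on $D(w,r)$,
then its image contains $D(\Phi(w),r|\Phi'(w)|/4)$. The univalent functions
$\sigma$ on the unit disc with $\sigma(0)=0$ and $\sigma'(0)=1$ form a compact
family, so $\sigma'(\zeta)\to1$ as $\zeta\to0$, uniformly in $\sigma$.

The first inequality below is the expansion estimate of Eremenko and Lyubich
\cite[Lemma 1]{EL}. The second says that $f$ is nearly affine at the scale
$|f/f'|$.

\begin{lem}[Expansion and distortion]\label{lem:koebe}
 There is an absolute constant $c\in(0,1)$ with the following property. Let
 $f\in\B$ and $\eps>0$. If $|f(z)|$ is sufficiently large, then $f'(z)\neq0$,
 \begin{gather}
  \left|\frac{f(z)}{f'(z)}\right|\leq\frac{\eps|z|}{2},
    \qquad\text{and}\label{eq:expansion}\\
  \left|\frac{f'(u)}{f'(z)}-1\right|\leq\frac14\quad\text{whenever}\quad
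  |u-z|\leq4c\left|\frac{f(z)}{f'(z)}\right|.\label{eq:distortion}
 \end{gather}
\end{lem}
\begin{proof}
 Choose $s$ such that $D(0,e^s)$ contains $f(0)$ and all singular values of
 $f$. Then $f$ maps each component $T$ of $\{|f|>e^s\}$ to $\{|w|>e^s\}$ as a
 universal covering \cite[Section 2]{EL}. That is, there is a conformal
 isomorphism $\Phi:\HH_s\to T$ with $f\circ\Phi=\exp$. Suppose that
 $|f(z)|>e^{s+1}$ and write $z=\Phi(w)$, so that $f'(z)\neq0$ and
 $\Phi'(w)=f(z)/f'(z)$. Since $0\notin T$, the one-quarter theorem gives
 \[ |z|\geq\tfrac14\bigl(\log|f(z)|-s\bigr)\,|f(z)/f'(z)|, \]
 and \eqref{eq:expansion} follows.

 The function $\sigma(\zeta):=(\Phi(w+\zeta)-z)/\Phi'(w)$ is univalent on the
 unit disc, with $\sigma(0)=0$ and $\sigma'(0)=1$. For $u=\Phi(w+\zeta)$ we have
 $f'(u)/f'(z)=e^{\zeta}/\sigma'(\zeta)$. This is within $1/4$ of $1$ for
 $|\zeta|<r$, where $r\in(0,1)$ is an absolute constant. As $\Phi(D(w,r))$
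 contains $D(z,r|\Phi'(w)|/4)$, we may take $c:=r/20$.
\end{proof}

\begin{prop}[H\"older conjugacy]\label{prop:conj}
 Let $f\in\B$ and $g=af+b$, where $|a-1|\leq c/6$, and let $0<\alpha<1$. For
 all sufficiently large $R$, there is a map $\theta:X_R(f)\to\C$ such that
 \[ g\circ\theta=\theta\circ f,\qquad |\theta(z)-z|\leq|z|/2, \]
 and $\dim\theta(A)\geq\alpha\dim A$ for every $A\subset X_R(f)$.
\end{prop}
\begin{proof}
 Fix $\eps\in(0,c/6]$ so small that $4\eps\leq\eps^{\alpha}$. Let $R$ be so
 large that $|b|\leq cR/6$ and that Lemma~\ref{lem:koebe} applies whenever
 $|f(z)|\geq R$. Put $X:=X_R(f)$, and note that $f(X)\subset X$. For $z\in X$,
 set
 \[ \rho(z):=c\,|f(z)/f'(z)|\leq\eps|z|\qquad\text{and}\qquad
    D_z:=\overline{D(z,4\rho(z))}. \]
 By \eqref{eq:distortion} and since $|a-1|\leq1/6$, both $f'/f'(z)$ and
 $g'/f'(z)$ are within $1/2$ of $1$ on $D_z$. Integrating along segments, we
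 obtain
 \begin{equation}\label{eq:affine}
  \tfrac12|f'(z)|\,|u-v|\leq|h(u)-h(v)|\leq2|f'(z)|\,|u-v|
 \end{equation}
 for $u,v\in D_z$ and $h\in\{f,g\}$.

 \smallskip\noindent\emph{Pulling back.}
 Starting from $\theta_0:=\id$, we define maps $\theta_n:X\to\C$ with
 \begin{equation}\label{eq:pullback}
  g\circ\theta_{n+1}=\theta_n\circ f\qquad\text{and}\qquad
  |\theta_n(z)-z|\leq\rho(z).
 \end{equation}
 Given $\theta_n$ and $z\in X$, the point $w:=\theta_n(f(z))$ satisfies
 \[ |w-g(z)|\leq\rho(f(z))+|a-1|\,|f(z)|+|b|
    \leq\tfrac{c}{2}|f(z)|=\tfrac12|f'(z)|\rho(z). \]
 On $\partial D_z$ we have $|g-g(z)|\geq2|f'(z)|\rho(z)$ by \eqref{eq:affine}.
 So Rouch\'e's theorem gives $u\in D_z$ with $g(u)=w$, and
 $|u-z|\leq\rho(z)$ by \eqref{eq:affine}. Set $\theta_{n+1}(z):=u$.

 \smallskip\noindent\emph{Convergence.}
 We claim that $|\theta_{n+1}(z)-\theta_n(z)|\leq\eps^{n+1}|z|$ on $X$. For
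 $n=0$ this holds because $\rho(z)\leq\eps|z|$. For $n\geq1$ it follows by
 induction from \eqref{eq:affine}, \eqref{eq:pullback} and
 \eqref{eq:expansion}:
 \[ |\theta_{n+1}(z)-\theta_n(z)|
    \leq\frac{2\,|\theta_n(f(z))-\theta_{n-1}(f(z))|}{|f'(z)|}
    \leq\frac{2\eps^n|f(z)|}{|f'(z)|}\leq\eps^{n+1}|z|. \]
 Hence the $\theta_n$ converge to a map $\theta$ with
 $g\circ\theta=\theta\circ f$ and
 \begin{equation}\label{eq:rate}
  |\theta(z)-\theta_n(z)|\leq\eps^n|z|/2\qquad(n\geq0).
 \end{equation}
 In particular, $|\theta(z)-z|\leq|z|/2$.

 \smallskip\noindent\emph{The main estimate.}
 We claim that
 \begin{equation}\label{eq:lip}
  |z-z'|\leq4^n|\theta_n(z)-\theta_n(z')|\qquad\text{for all }z,z'\in X.
 \end{equation}
 This is trivial for $n=0$. Assume it for $n$, label the two points so that
 $\rho(z')\leq\rho(z)$, and put $u:=\theta_{n+1}(z)$ and
 $u':=\theta_{n+1}(z')$. If $|z-z'|>3\rho(z)$, then
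 \[ |u-u'|\geq|z-z'|-2\rho(z)\geq|z-z'|/3. \]
 Otherwise $z$, $z'$, $u$ and $u'$ all lie in $D_z$. Then \eqref{eq:affine} and
 the induction hypothesis, applied to $f(z)$ and $f(z')$, give
 \[ \tfrac12|f'(z)|\,|z-z'|\leq|f(z)-f(z')|\leq4^n|g(u)-g(u')|
    \leq2\cdot4^n|f'(z)|\,|u-u'|. \]
 In both cases $|z-z'|\leq4^{n+1}|u-u'|$, as required.

 \smallskip\noindent\emph{Dimension.}
 Let $z,z'\in X\cap D(0,M)$ and put $\delta:=|\theta(z)-\theta(z')|\leq3M$. By
 \eqref{eq:rate} and \eqref{eq:lip},
 \[ |z-z'|\leq4^n(\delta+M\eps^n)\qquad\text{for all }n\geq0. \]
 If $\delta=0$, then $z=z'$, since $4\eps<1$. Otherwise choose $n$ with
 $\eps^{n+1}<\delta/(3M)\leq\eps^n$. Then
 \[ |z-z'|\leq4M(4\eps)^n\leq4M\eps^{n\alpha}
    \leq4M\Bigl(\frac{\delta}{3M\eps}\Bigr)^{\alpha}. \]
 So the restriction of $\theta$ to $X\cap D(0,M)$ has an $\alpha$-H\"older
 inverse. An $\alpha$-H\"older map multiplies Hausdorff dimension by at most
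 $1/\alpha$, so $\dim\theta(A)\geq\alpha\dim(A\cap D(0,M))$. Now let
 $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $f$ be a transcendental entire function. Each iterate of $f$ is locally
bi-Lipschitz outside a countable set, so taking preimages does not increase
dimension. Every escaping orbit enters $I(f)\cap X_R(f)$. Hence, as in
\cite[Lemma 3.1]{RS},
\begin{equation}\label{eq:tail}
 \dim I(f)=\dim\bigl(I(f)\cap X_R(f)\bigr)\qquad\text{for all }R>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 If $\psi\circ f=g\circ\phi$, then
 $\phi^{-1}\circ g\circ\phi=(\phi^{-1}\circ\psi)\circ f$. Affine conjugacy
 preserves the dimension of the escaping set, so we may assume that $g=af+b$
 with $a\neq0$. Since the roles of $f$ and $g$ can be exchanged, it is enough
 to prove that $\dim I(g)\geq\dim I(f)$.

 Suppose first that $|a-1|\leq c/6$. Given $\alpha\in(0,1)$, take $R$ and
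 $\theta$ from Proposition~\ref{prop:conj}. For $z\in X_R(f)$ we have
 \begin{equation}\label{eq:orbits}
  |g^n(\theta(z))|=|\theta(f^n(z))|\geq|f^n(z)|/2.
 \end{equation}
 So $\theta$ maps $I(f)\cap X_R(f)$ into $I(g)$, and
 $\dim I(g)\geq\alpha\dim I(f)$ by \eqref{eq:tail}. Now let $\alpha\to1$.

 In general, write $a=\omega^m$ with $m\geq1$ and $|\omega-1|\leq c/6$. The case
 just treated applies to each pair of consecutive functions in the sequence
 \[ f,\quad\omega f,\quad\dots,\quad\omega^{m-1}f,\quad\omega^mf+b=g, \]
 all of which belong to $\B$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

We first recall why there is a constant $M$ such that
\begin{equation}\label{eq:asymp}
 |F_0(z)|\leq M\quad(z\notin G)\qquad\text{and}\qquad
 |F_0(z)-\exp(e^z)|\leq M\quad(z\in G);
\end{equation}
the construction is classical \cite[Part III, Problems 158--160]{PS}. Let
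\[ G_{\pm}:=\{\re t>\mp1,\ |\im t|<\pi\pm1\}, \]
so that $G_-\subset G\subset G_+$, and let $P_\pm$ be the integral
\eqref{eq:F0} taken over $\partial G_\pm$. For $\pi-1\leq|\im t|\leq\pi+1$ we
have $|\exp(e^t)|\leq\exp(-e^{\re t}\cos1)$, so the contour can be moved. By
the residue theorem, $P_-=F_0$ outside $\overline G$, and
$P_-(z)=P_+(z)+\exp(e^z)$ on $G_+\setminus\overline{G_-}$. Thus $F_0$ continues
to an entire function, equal to $P_-$ outside $\overline{G_-}$ and to
$P_+(z)+\exp(e^z)$ on $G_+$. Since $P_\pm$ is bounded at distance at least $1$
from its contour, \eqref{eq:asymp} follows. The symmetry of the contour also
shows that $F_0$ is real on the real axis.

\begin{lem}[The tract of $F_0$]\label{lem:tract}
 There are $R_0>\max(M,e)$ and a conformal isomorphism
 $\Phi:\HH_{\log R_0}\to\{|F_0|>R_0\}$ such that $F_0\circ\Phi=\exp$ and
 $|\Phi'(\xi)|\leq4/|\xi|$. In particular, $F_0\in\B$.
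\end{lem}
\begin{proof}
 Let $\Log$ be the principal logarithm. By \eqref{eq:asymp}, we have
 $F_0(\Log\zeta)=e^{\zeta}(1+O(e^{-\re\zeta}))$ on $\HH_1$. So, for large
 $s\geq1$, there is a holomorphic function $E$ on $\HH_s$ with
 \[ F_0(\Log\zeta)=e^{E(\zeta)},\qquad|E(\zeta)-\zeta|\leq\tfrac12,\qquad
    |E'(\zeta)-1|\leq\tfrac12, \]
 where the last inequality comes from Cauchy's estimate. Then $E$ is injective,
 and its image contains $\HH_{s+1}$ by Rouch\'e's theorem. Put
 $R_0:=e^{s+1}+M$ and $\Phi:=\Log\circ E^{-1}$ on $\HH_{\log R_0}$. This map is
 univalent, $F_0\circ\Phi=\exp$, and for $\xi=E(\zeta)$ we have
 $|\Phi'(\xi)|=1/|\zeta E'(\zeta)|\leq4/|\xi|$.

 If $|F_0(z)|>R_0$, then \eqref{eq:asymp} gives $z\in G$ and $e^z\in\HH_s$,
 so $z=\Phi(E(e^z))$. Hence $\Phi$ is onto. It follows that $F_0$ is a
 covering of infinite degree over $\{|w|>R_0\}$, and so $F_0\in\B$.
\end{proof}

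\begin{proof}[Proof of Theorem \ref{thm:one}]
 By \eqref{eq:asymp}, $F_0(x)\geq x+1$ for all large real $x$. So $I(F_0)$
 contains a half-line, and $\dim I(F_0)\geq1$.

 For the upper bound, fix $d>1$. Let $\mu(A)$ be the $d$-dimensional Hausdorff
 content of $A$, the infimum of $\sum_i(\diam U_i)^d$ over all countable covers
 $(U_i)$ of $A$. Choose an integer $N>R_0$ so large that
 \[ \sum_{k\geq N}\sum_{j\in\Z}\lambda_{jk}^d\leq\frac12,
    \qquad\text{where }\lambda_{jk}:=\frac{4}{k(1+|j|)}. \]
 By \eqref{eq:asymp}, the set $X:=X_{N+\pi}(F_0)$ lies in $G$. Hence it is
 covered by the rectangles
 \[ Q_k:=\{k\leq\re w\leq k+1,\ |\im w|\leq\pi\},\qquad k\geq N. \]
 By Lemma~\ref{lem:tract}, the preimages of $w\in Q_k$ under $F_0$ are the
 points $\Phi_j(w):=\Phi(\Log w+2\pi ij)$, $j\in\Z$. Moreover,
 \[ |\Phi_j'(w)|\leq\frac{4}{|w|\,|\Log w+2\pi ij|}\leq\lambda_{jk}, \]
 so $\Phi_j$ is $\lambda_{jk}$-Lipschitz on $Q_k$. Since $F_0(X)\subset X$, the
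 sets $\Phi_j(X\cap Q_k)$ cover $X$. Therefore
 \[ \mu(X)\leq\sum_{k\geq N}\sum_{j\in\Z}\lambda_{jk}^d\,\mu(X\cap Q_k)
    \leq\frac12\sup_{k\geq N}\mu(X\cap Q_k). \]
 The supremum is finite, because the $Q_k$ all have the same diameter, and it
 is at most $\mu(X)$. Thus $\mu(X)=0$, and $\dim X\leq d$. By \eqref{eq:tail},
 $\dim I(F_0)\leq d$. Since $d>1$ was arbitrary, the theorem follows.
\end{proof}

\section{Eventual dimension}\label{sec:edim}

The \emph{eventual dimension} of $f$ is defined in \cite{RS} as
$\edim(f):=\inf_{R>0}\dim J_R(f)$, where $J_R(f):=J(f)\cap f^{-1}(X_R(f))$. Our
arguments also recover the following results of \cite[Section 5]{RS}.

\begin{cor}[Invariance of eventual dimension]
 Affinely equivalent functions in $\B$ have equal eventual dimensions, and
 $\edim(F_0)=1$.
\end{cor}
\begin{proof}
 Let $f\in\B$, let $R$ be large, and let $z\in X_R(f)$. If $z$ escapes, then
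 $z\in J(f)$ by \cite[Theorem 1]{EL}. If not, then $f^n(z)$ is bounded along a
 subsequence, while $|(f^n)'(z)|\geq2^nR/|z|$ by \eqref{eq:expansion} with
 $\eps=1$. So again $z\in J(f)$, by Marty's criterion. Hence
 $X_R(f)\subset J_R(f)\subset f^{-1}(X_R(f))$, and
 \[ \edim(f)=\lim_{R\to\infty}\dim X_R(f). \]

 In the setting of Proposition~\ref{prop:conj}, \eqref{eq:orbits} gives
 $\theta(X_R(f))\subset X_{R/2}(g)$, and so
 $\dim X_{R/2}(g)\geq\alpha\dim X_R(f)$. Letting $R\to\infty$ and then
 $\alpha\to1$, we obtain $\edim(g)\geq\edim(f)$. The general case follows from
 this as in Section~\ref{sec:main}. Finally, Section~\ref{sec:one} shows that
 $1\leq\dim X_R(F_0)\leq d$ for every $d>1$ and all sufficiently large $R$.
\end{proof}

\end{document}
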